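# Maximizing the divergence from an exponential family: homotopy equivalence, quantum states, and two conjectures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rauh related the maximizers of the information divergence from an exponential family to those of an explicit function on the kernel of the sufficient statistics. Matúš and Rauh strengthened this to a bijection of local maximizers. We prove that the same map is a homotopy equivalence between the superlevel sets of the two problems at every positive level. Both this and the bijection hold for all finite-dimensional quantum exponential families, where the divergence can be discontinuous. We also settle two conjectures that grew out of Rauh's theorem. The Rauh–Matúš conjecture for Bregman divergences is false in general, and true when the generators have strictly concave derivatives. Every $k$-dimensional exponential family on $N$ points has maximal divergence at least $\log\lceil N/(k+1)\rceil$, as Rauh conjectured, but his conjectured description of the equality case is false.

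## 1. Introduction

### 1.1 Setting

Let $\mathcal A\subseteq M_n(\mathbb C)$ be a $*$-subalgebra containing the identity. Let $\mathcal A_{sa}$ be its Hermitian part, with inner product $\operatorname{tr}ab$, and let $\mathcal S$ be its set of states (density matrices). Fix $h\in\mathcal A_{sa}$ and a real subspace $\mathcal T\subseteq\mathcal A_{sa}$ containing the identity. Put
$$\mathcal E=\Big\{\frac{e^{h+\theta}}{\operatorname{tr}e^{h+\theta}}:\theta\in\mathcal T\Big\},\qquad d(\rho)=\inf_{\sigma\in\mathcal E}\operatorname{tr}\rho(\log\rho-\log\sigma),\qquad \mathcal N=\mathcal T^\perp .$$
The *classical case* is that of diagonal matrices. There $e^h$ is the reference measure, $\mathcal T$ is the row span of the sufficient statistics $A$, and $\mathcal N=\ker A$. The problem of maximizing $d$ is due to Ay [5].

The function $F(\rho)=\operatorname{tr}\rho(\log\rho-h)$ is continuous and strictly convex on $\mathcal S$. Let $\pi(\rho)$ be its unique minimizer on the *fibre* $(\rho+\mathcal N)\cap\mathcal S$. We use the known identity (cf. [1, 8])
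$$d(\rho)=F(\rho)-F(\pi(\rho)).\tag{1}$$
To see it, note that the Gibbs variational principle gives
$$d(\rho)=F(\rho)+\inf_{\theta\in\mathcal T}\max_{\sigma\in\mathcal S}\,[\operatorname{tr}\theta(\sigma-\rho)-F(\sigma)],$$
and exchange inf and max by the minimax theorem.

Assume $q=\dim\mathcal N\ge1$, since otherwise $d\equiv0$. The set $\Sigma=\{u\in\mathcal N:\|u\|_1=2\}$ is a topological $(q-1)$-sphere. The positive and negative parts $u_\pm$ of $u\in\Sigma$ are orthogonal states. Define
$$\overline D(u)=F(u_+)-F(u_-),\qquad G(u)=\log\big(1+e^{\overline D(u)}\big),\qquad \Psi(\rho)=\frac{2(\rho-\pi(\rho))}{\|\rho-\pi(\rho)\|_1},$$
where $\Psi(\rho)$ is defined when $d(\rho)>0$. For $c>0$ put
$$X_c=\{\rho\in\mathcal S:d(\rho)\ge c\},\qquad \Sigma_c=\{u\in\Sigma:G(u)\ge c\}.$$

### 1.2 The best previous results

**Classical families.** The main theorem of Rauh [1, Theorem 3] says that the global maximizers of $d$ and $\overline D$ correspond under $u\mapsto u_+$, and that every local maximizer of $d$ comes from one of $\overline D$. Matúš and Rauh [2] proved the converse and matched the solutions of the critical equations. In particular, they proved the inequalities and the bijection in Theorem 1(a,b) below for classical families.

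**Quantum families.** Here $d$ and $\pi$ can be discontinuous. The general results on local maximizers that I know of are necessary conditions: a rank bound and a form of the projection property [7, 8]. Separately, Audenaert, Bergh, Datta, Jabbour, Capel and Gondolf [9] proved that
$$S(\sigma)-S(\rho)\le t\big(S(u_-)-S(u_+)\big)+\eta(t)\quad\text{if }\rho-\sigma=tu,\ t>0,\ \|u\|_1=2.\tag{2}$$
Here $S$ is the von Neumann entropy and $\eta$ is the binary entropy.

**Bregman families.** Let $\Delta$ be the probability simplex on a finite set $Z$. For $z\in Z$ let $\beta_z:[0,\infty)\to\mathbb R$ be continuous and strictly convex. Assume it is differentiable on $(0,\infty)$, with $l_z=\beta_z'$ running from $-\infty$ to $+\infty$. Put $H(P)=\sum_z\beta_z(P_z)$. The divergence from the Bregman family with normal space $\mathcal N$ is
$$B_{\mathcal N}(P)=H(P)-\min\{H(Q):Q\in(P+\mathcal N)\cap\Delta\},$$
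and the minimizer depends continuously on $P$ [3, §2].

For $u\ne0$ with $\sum_z u_z=0$, write $B_u=B_{\mathbb Ru}$. Let $\mathcal P_u^+$ be the relatively open set of those $P$ whose minimizer is $P-tu$ with $t>0$. The function $B_u$ attains a maximum $\overline B(u)$ on $\mathcal P_u^+$ [3, §4].

Rauh and Matúš matched the global maximizers of $B_{\mathcal N}$ with those of $\overline B$ on $\mathcal N\setminus\{0\}$. They conjectured that **$B_u$ has exactly one local maximizer in $\mathcal P_u^+$** [3, Conjecture 4.3]. Assuming this, they obtained a bijection between the local maximizers of $B_{\mathcal N}$ and the locally maximizing rays of $\overline B$ [3, Lemma 5.4, Theorem 5.5].

**The maximal value.** The correspondence gives $\max d\ge\log2$ [1]. For classical $k$-dimensional families on $N$ points, Rauh [4] proved $\max d\ge\log(N/(k+1))$. His Conjecture 29 has two parts:

1. The least possible value of $\max d$ is $\log\lceil N/(k+1)\rceil$.
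2. Among the families attaining this value, those of least possible dimension that contain the uniform distribution are *partition models*. This means that one can take $h=0$ and $\mathcal T$ is spanned by the indicators of the blocks of a partition.

He proved the conjecture when $k+1$ divides $N$ and when $N\le2(k+1)$.

### 1.3 New results

**Theorem 1.** *For every classical or quantum family as in §1.1, the following hold.*

*(a) $G(u)\le d(u_+)$ for $u\in\Sigma$, and $d(\rho)\le G(\Psi(\rho))$ when $d(\rho)>0$. Hence $\max d=\max G$.*

*(b) The map $u\mapsto u_+$ is a bijection from the local maximizers of $\overline D$ on $\Sigma$ onto the local maximizers of $d$, with inverse $\Psi$. It restricts to bijections of the strict local maximizers and of the global maximizers. At a local maximizer $u$,*
$$d(u_+)=G(u),\qquad \pi(u_+)=e^{-G(u)}u_++(1-e^{-G(u)})u_- .$$

*(c) For every $c>0$, the map $u\mapsto u_+$ is a homotopy equivalence $\Sigma_c\to X_c$.*

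Part (c) is new even for classical families. The equivalences commute with the inclusions between levels, so $d$ and $G$ have the same persistent homology at positive levels. Part (b) is new for quantum families, and shows that every local maximizer commutes with its projection. The quantum case of (a) can also be deduced from (2).

**Corollary 2.** *For $c>0$ define $c^*$ by $e^{-c}+e^{-c^*}=1$.*

*(a) For all $i$,*
$$\widetilde H^i(X_c)\cong\varinjlim_{b\downarrow c^*}\widetilde H_{q-2-i}(X_b).$$
*Moreover, $X_c\simeq S^{q-1}$ if and only if $c\le(\max d)^*$.*

*(b) Let $\mathcal E$ consist of the Gibbs states of $(\nu-1)$-local Hamiltonians on $\nu$ qubits, so that $d$ is the irreducible $\nu$-party correlation of [11]. If $\nu$ is odd, then $\max d=\log2$, every local maximizer is global, and the set of maximizers is homeomorphic to $S^{3^\nu-1}$.*

**Theorem 3 (the Rauh–Matúš conjecture).**

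*(a) If every $l_z$ is strictly concave on $(0,1]$, the conjecture holds. The bijection of local maximizers in [3] is then unconditional.*

*(b) The conjecture and the bijection both fail for $|Z|=3$, $\beta_z(x)=x\log x+2x^3$ and $\mathcal N=\mathbb R(1,1,-2)$.*

*(c) Let $\beta_1$ be any generator that is $C^2$ on $(0,\infty)$ and whose derivative is not concave on $(0,1)$. Then there are $\beta_2,\beta_3$ with strictly concave derivatives, and a line $\mathcal N$, for which both fail.*

Only the values of the generators on $[0,1]$ matter. So (a) covers the Tsallis generators $-x^\alpha$ with $0<\alpha<1$.

**Theorem 4 (Rauh's conjecture).** *Let $0\le k<N$ and $m=\lceil N/(k+1)\rceil$.*

*(a) The minimum of $\max d$ over all classical $k$-dimensional families on $N$ points is $\log m$.*

*(b) The minimizing families that contain the uniform distribution are all partition models if and only if $N\equiv0$ or $-1\pmod{k+1}$.*

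Thus the first part of Rauh's conjecture is true. The second part fails for $N=7$, $k=2$. By (b), a family that is not a partition model attains $\log3$, and by (a), every family of smaller dimension has $\max d\ge\log4$.

## 2. A monotone deformation of pairs of states

We compare both optimization problems with a third one. Put
$$W=\{(\rho,\sigma)\in\mathcal S^2:\rho-\sigma\in\mathcal N\setminus\{0\}\},\qquad J(\rho,\sigma)=F(\rho)-F(\sigma).$$
For $w=(\rho,\sigma)\in W$, write $\rho-\sigma=tu$ with $t\in(0,1]$ and $u\in\Sigma$. Define continuous maps
$$U(w)=u,\qquad R(w)=\big(u_+,\,(1-t)u_++tu_-\big).$$
The pair $R(w)$ has the same difference $tu$ as $w$, and depends only on this difference. Also, $R(w)=w$ exactly when $\rho=u_+$. Since $u_+$ and $u_-$ are orthogonal,
$$J(R(w))=t\overline D(u)+\eta(t).\tag{3}$$
The right side is strictly concave in $t$. Its maximum is $G(u)$, attained at $t_u=1-e^{-G(u)}$. Set
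$$\iota(u)=\big(u_+,\,(1-t_u)u_++t_uu_-\big),$$
so that $U\circ\iota=\mathrm{id}$ and $J\circ\iota=G$.

**Proposition 5.** *There is a homotopy of maps $W\to W$ from the identity to $\iota\circ U$ along which $J$ is nondecreasing. If $w\ne\iota(U(w))$, then $J(w)<G(U(w))$ and $w$ is not a local maximizer of $J$ on $W$.*

**Proof.** *Step 1: a vector field.* For $\rho,\sigma\in\mathcal A_{sa}$ of trace one, take spectral decompositions $\rho=\sum_ir_iE_i$ and $\sigma=\sum_js_jE'_j$. Put
$$a_{ij}=\operatorname{tr}E_iE'_j=\|E'_jE_i\|_2^2\ge0,$$
so that $\sum a_{ij}=n$. Define
$$C=\tfrac12\sum_{i,j}\min(r_i,s_j)\,(E_iE'_j+E'_jE_i),\qquad V=(\operatorname{tr}C)\rho-C.$$
Then $V\in\mathcal A_{sa}$ and $\operatorname{tr}V=0$.

For any $1$-Lipschitz function $f$ and any Hermitian pair,
$$\|f(\rho)-f(\sigma)\|_2^2=\sum_{i,j}(f(r_i)-f(s_j))^2a_{ij}\le\|\rho-\sigma\|_2^2 .$$
Now $C$ is the Hermitian part of $\sum_jf_j(\rho)E'_j$, where $f_j=\min(\cdot,s_j)$. Hence $C$ is $n$-Lipschitz in $\rho$, and by symmetry in $\sigma$. So $V$ is locally Lipschitz.

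Multiply $V$ by a compactly supported smooth function that equals $1$ near $\mathcal S^2$. The equation
$$\dot\rho=\dot\sigma=V(\rho,\sigma)$$
then defines a continuous global flow $\Phi_\tau$ on pairs of trace one. The flow preserves $\rho-\sigma$.

*Step 2: states remain states.* While $\rho$ and $\sigma$ are positive definite, we have $\operatorname{tr}C\ge0$, so
$$\partial_\tau\log\det\sigma=\operatorname{tr}\sigma^{-1}V\ge-\operatorname{tr}\sigma^{-1}C=-\sum_{i,j}\frac{\min(r_i,s_j)}{s_j}a_{ij}\ge-n .$$
In the same way, $\partial_\tau\log\det\rho\ge-n$. Thus positive definite pairs stay positive definite for all $\tau\ge0$. They are dense in $\mathcal S^2$, so $\mathcal S^2$ is forward invariant. Hence so is $W$.

*Step 3: monotonicity.* For a pair of states, the numbers $r_ia_{ij}$ form a probability distribution on the index pairs $(i,j)$. This is the distribution used by Nussbaum and Szkoła [10]. On its support put $g_{ij}=\min(1,s_j/r_i)$, and let
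$$\Gamma(\rho,\sigma)=\operatorname{Var}g=\sum_{i,j}\frac{\min(r_i,s_j)^2}{r_i}a_{ij}-\Big(\sum_{i,j}\min(r_i,s_j)a_{ij}\Big)^2,$$
with $0/0=0$. For every continuous $\phi$ on $[0,1]^2$, the sum $\sum\phi(r_i,s_j)a_{ij}$ is continuous on $\mathcal S^2$. This is clear for polynomials and follows in general by uniform approximation. So $\Gamma$ is continuous.

For a positive definite pair put $L_{ij}=\log(r_i/s_j)$. Then
$$\operatorname{tr}C=\mathbb Eg,\qquad\operatorname{tr}\rho(\log\rho-\log\sigma)=\mathbb EL,\qquad\operatorname{tr}C(\log\rho-\log\sigma)=\mathbb E[gL].$$
Therefore
$$\partial_\tau J=\operatorname{tr}V(\log\rho-\log\sigma)=-\operatorname{Cov}(g,L).$$
The variable $g=\min(1,e^{-L})$ is a nonincreasing $1$-Lipschitz function of $L$. For an independent copy $(g',L')$ we thus have $-(g-g')(L-L')\ge(g-g')^2$. Taking expectations gives $\partial_\tau J\ge\Gamma$. Integrating, and extending by continuity, we obtain
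$$J(\Phi_\tau w)\ge J(w)+\int_0^\tau\Gamma(\Phi_sw)\,ds\qquad(w\in\mathcal S^2,\ \tau\ge0).\tag{4}$$

*Step 4: if $w\in W$ and $\Gamma(w)=0$, then $w=R(w)$.* In this case $g$ equals a constant $\gamma$ on the support of the distribution.

Suppose $\gamma=1$. Then $r_ia_{ij}\le s_ja_{ij}$ for all $i,j$. Both sides sum to $1$, so equality holds throughout. Hence $\|\rho-\sigma\|_2^2=\sum(r_i-s_j)^2a_{ij}=0$, which is excluded.

So $\gamma<1$, and $s_j=\gamma r_i$ whenever $r_i>0$ and $E'_jE_i\ne0$. Thus $\sigma E_i=\gamma r_iE_i$ whenever $r_i>0$. If $p$ is the support projection of $\rho$, this gives $\sigma p=\gamma\rho=p\sigma$. Consequently
$$\rho-\sigma=(1-\gamma)\rho-(1-p)\sigma(1-p)$$
is the decomposition into positive and negative parts. So $\rho=U(w)_+$, as claimed.

*Step 5: convergence.* Let $w\in W$. Since $J$ is bounded, (4) gives times $\tau_k\to\infty$ with $\Gamma(\Phi_{\tau_k}w)\to0$. Any limit point of $\Phi_{\tau_k}w$ has the same difference as $w$, so it equals $R(w)$ by Step 4. Hence $J(\Phi_\tau w)$ increases to $J(R(w))$. By (4) and Step 4,
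$$w\ne R(w)\ \Longrightarrow\ J(w)<J(\Phi_\tau w)\le J(R(w))\quad\text{for all }\tau>0.\tag{5}$$

Put $\Phi_\infty=R$. We claim that $\Phi$ is continuous on $W\times[0,\infty]$. Let $(w_k,\tau_k)\to(w,\infty)$, and let $w'\in\mathcal S^2$ be a limit point of $\Phi_{\tau_k}w_k$. It has the same difference as $w$, so $w'\in W$ and $R(w')=R(w)$. For every finite $\tau$, monotonicity gives
$$J(w')\ge\lim_kJ(\Phi_\tau w_k)=J(\Phi_\tau w).$$
Letting $\tau\to\infty$ gives $J(w')\ge J(R(w'))$. By (5), $w'=R(w')=R(w)$. This proves the claim.

*Step 6: conclusion.* First follow $\Phi$ from $w$ to $R(w)$. Then move $t$ linearly to $t_u$ in the formula for $R(w)$. By (3), $J$ is nondecreasing in the second stage, and strictly increasing if $t\ne t_u$. This is the required homotopy.

If $w\neq\iota(U(w))$, then either $w\ne R(w)$ and (5) applies, or $w=R(w)$ and $t\ne t_u$. In both cases $J(w)<G(U(w))$, and $J$ takes larger values arbitrarily near $w$. ∎

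The comparison $J(w)\le J(R(w))$ of the two endpoints is the inequality (2) of [9]. The new content of Proposition 5 is the monotone path between them, which depends continuously on $w$.

## 3. Proofs of Theorem 1 and Corollary 2

By (1), $J(\rho,\sigma)\le d(\rho)$ on $W$, with equality exactly when $\sigma=\pi(\rho)$. By Proposition 5, $J(w)\le G(U(w))$, with equality exactly when $w=\iota(U(w))$.

**Theorem 1(a).** Apply the first inequality to $\iota(u)$ and the second to $(\rho,\pi(\rho))$. The continuous function $G$ attains its maximum on $\Sigma$, so $d$ attains the same maximum.

**Theorem 1(b).** The set $\{d>0\}$ is dense in $\mathcal S$. Indeed, let $\rho$ be invertible and $0\ne v\in\mathcal N$. For small $\varepsilon$ the states $\rho+\varepsilon v$ lie in one fibre, and $d$ vanishes at no more than one of them. Hence every local maximizer of $d$ has $d>0$.

Let $\rho$ be a local maximizer of $d$. Since $J(\rho',\sigma')\le d(\rho')$, the pair $(\rho,\pi(\rho))$ is a local maximizer of $J$. By Proposition 5 it equals $\iota(u)$, where $u=\Psi(\rho)$. This gives $\rho=u_+$ and both displayed formulas. For $v\in\Sigma$ near $u$,
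$$G(v)\le d(v_+)\le d(u_+)=G(u),\tag{6}$$
so $u$ is a local maximizer.

Suppose also that $\rho$ is strict. If $v$ is near $u$ and $G(v)=G(u)$, then (6) forces $v_+=\rho$ and $J(\iota(v))=d(\rho)$. So $\iota(v)=(\rho,\pi(\rho))$ and $v=u$. Thus $u$ is strict.

Conversely, let $u$ be a local maximizer of $G$. Since $J\le G\circ U$, the pair $\iota(u)$ is a local maximizer of $J$. Its second component therefore locally minimizes the convex function $F$ on the fibre of $u_+$, so it equals $\pi(u_+)$. Hence $\Psi(u_+)=u$ and $d(u_+)=G(u)$.

Take any sequence $\rho_k\to u_+$ with $d(\rho_k)\ge d(u_+)$. A limit point $\sigma$ of $\pi(\rho_k)$ lies in the fibre of $u_+$ and satisfies $F(u_+)-F(\sigma)\ge d(u_+)$. So $\sigma=\pi(u_+)$. Thus $\Psi(\rho_k)\to u$ along such sequences, even when $\pi$ is discontinuous. For large $k$,
$$d(\rho_k)\le G(\Psi(\rho_k))\le G(u)=d(u_+).$$
So $u_+$ is a local maximizer, and equality holds throughout. If $u$ is strict, equality forces $\Psi(\rho_k)=u$ and $(\rho_k,\pi(\rho_k))=\iota(u)$ for large $k$. So $u_+$ is strict.

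The assertion about global maximizers follows from (a).

**Theorem 1(c).** Let $W_c=\{w\in W:J(w)\ge c\}$. It is compact, because $c>0$ already excludes $\rho=\sigma$. By Proposition 5, $\iota:\Sigma_c\to W_c$ is a homotopy equivalence with homotopy inverse $U$. It remains to show that the projection
$$\mathrm{pr}:W_c\to X_c,\qquad(\rho,\sigma)\mapsto\rho,$$
is a homotopy equivalence. It is onto by (1). Its fibres are compact and convex, since $F$ is convex.

If $\pi$ is continuous, as it is in the classical case, move $\sigma$ linearly to $\pi(\rho)$. This shows that $\rho\mapsto(\rho,\pi(\rho))$ is a homotopy inverse of $\mathrm{pr}$. So $\Psi$ is then a homotopy inverse of $u\mapsto u_+$.

In general we use two published results.

* The real field with exponentiation is o-minimal [13], so its compact definable sets are homeomorphic to finite polyhedra [14, Ch. 8].
* A continuous surjection between finite polyhedra whose fibres are contractible and locally contractible is a homotopy equivalence. This is Smale's theorem [12], applied to each component, together with Whitehead's theorem.

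The ordered eigenvalues of a Hermitian matrix are semialgebraic functions of the matrix. So $F$ is definable, and hence so are $W_c$ and its image $X_c$. Both sets are compact, so the two results apply. ∎

**Corollary 2(a).** Since $\overline D$ is odd, $G(-u)=G(u)^*$. The antipodal map therefore carries $\Sigma\setminus\Sigma_c$ onto $\{G>c^*\}$. The set $\Sigma_c$ is compact and definable, hence a polyhedron. Alexander duality gives
$$\widetilde H^i(\Sigma_c)\cong\widetilde H_{q-2-i}(\{G>c^*\}),$$
with the usual convention that the empty set has reduced (co)homology $\mathbb Z$ in degree $-1$. Every compact subset of $\{G>c^*\}$ lies in some $\Sigma_b$ with $b>c^*$. The stated formula now follows from Theorem 1(c).

Finally, $\min G=(\max d)^*$. If $c\le\min G$, then $\Sigma_c=\Sigma$. Otherwise the complement of $\Sigma_c$ is nonempty, and duality gives $\widetilde H^{q-1}(\Sigma_c)=0$.

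**Corollary 2(b).** Here $h=0$, and $\mathcal N$ is spanned by the $3^\nu$ Pauli strings with no identity factor. The spin flip $a\mapsto\sigma_y^{\otimes\nu}a^{T}\sigma_y^{\otimes\nu}$ preserves spectra and multiplies each such string by $(-1)^\nu=-1$. Hence $u_+$ and $u_-$ have the same spectrum, and $\overline D\equiv0$.

By Theorem 1(b), $u\mapsto u_+$ is a continuous bijection from the compact sphere $\Sigma$ onto the set of local maximizers. It is therefore a homeomorphism, and all these maximizers have value $\log2$. ∎

## 4. Proof of Theorem 3

### Part (a)

Only uniqueness needs proof. Let $P\in\mathcal P_u^+$ be a local maximizer of $B_u$. Let $Q=P-tu$, with $t>0$, minimize $H$ on the segment $(P+\mathbb Ru)\cap\Delta$. Put $Z_+=\{z:u_z>0\}$.

Since $l_z(0+)=-\infty$, the point $Q$ is not an endpoint of the segment. Hence $Q_z>0$ whenever $u_z\ne0$, and
$$\sum_{z\in Z_+}u_zl_z(Q_z)=\sum_{u_z<0}|u_z|\,l_z(Q_z).\tag{7}$$
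In particular $\operatorname{supp}P\subseteq\operatorname{supp}Q$.

Let $y,z\in\operatorname{supp}P$ and $e=\delta_y-\delta_z$. The function $\varepsilon\mapsto H(P+\varepsilon e)-H(Q+\varepsilon e)$ is at most $B_u(P+\varepsilon e)$, so it has a local maximum at $0$. Thus $l_z(P_z)-l_z(Q_z)$ equals a constant $c$ on $\operatorname{supp}P$. (This is [3, Theorem 3.2].)

We have $P_z>Q_z$ exactly on $Z_+$. It follows that $c>0$ and $\operatorname{supp}P=Z_+$. So $Q_z=t|u_z|$ outside $Z_+$. With $\kappa=c/t$ we also get
$$\frac{l_z(P_z)-l_z(Q_z)}{P_z-Q_z}=\frac{\kappa}{u_z}\qquad(z\in Z_+).\tag{8}$$
By strict concavity, the chord slope on the left is strictly decreasing in each endpoint.

Let $P'$ be another local maximizer in $\mathcal P_u^+$, with data $Q',t',\kappa'$. We may assume $t'\ge t$. Both $P$ and $P'$ have mass one on $Z_+$, so $P'_y\le P_y$ for some $y\in Z_+$. Then $Q'_y\le Q_y$, and (8) gives $\kappa'\ge\kappa$.

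If $Q'_z>Q_z$ for some $z\in Z_+$, then also $P'_z>P_z$, and (8) gives $\kappa'<\kappa$. This is a contradiction, so $Q'\le Q$ on $Z_+$. Now (7) yields
$$\sum_{u_z<0}|u_z|\,l_z(t'|u_z|)\le\sum_{u_z<0}|u_z|\,l_z(t|u_z|).$$
Hence $t'=t$. Then $P'\le P$ on $Z_+$, and so $P'=P$.

### Parts (b) and (c)

We first give a criterion for failure on $Z=\{1,2,3\}$. Let $P=(P_1,P_2,0)$ and $Q$ be probability vectors with $0<Q_z<P_z$ for $z=1,2$. Put $u=P-Q$. Suppose that $\beta_1,\beta_2$ are $C^2$ on $(0,\infty)$ and that
$$\begin{gathered}\sum_zu_zl_z(Q_z)=0,\qquad l_1(P_1)-l_1(Q_1)=l_2(P_2)-l_2(Q_2),\\ l_1'(P_1)+l_2'(P_2)>l_1'(Q_1)+l_2'(Q_2).\end{gathered}\tag{9}$$
We claim that $B_u$ has at least two local maximizers in $\mathcal P_u^+$.

The first condition gives $B_u(P)=H(P)-H(Q)>0$. With $e=(1,-1,0)$, the other two give
$$B_u(P+\varepsilon e)\ge H(P+\varepsilon e)-H(Q+\varepsilon e)>B_u(P)$$
for small $\varepsilon\ne0$. Also $B_u(\delta_1)=B_u(\delta_2)=0$, because the lines in direction $u$ through these vertices meet $\Delta$ only there. So the restriction of $B_u$ to the edge $[\delta_1,\delta_2]$ has an interior local maximizer on each side of $P$. Both have $B_u>0$, so they lie in $\mathcal P_u^+$, as $u_3<0$.

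Any point of $\Delta$ close to one of them also lies in $\mathcal P_u^+$. It can be moved a short distance in direction $u$ onto the edge. By convexity of $H$, this does not decrease $B_u$. So both points are local maximizers on $\Delta$, which proves the claim.

There is a third local maximizer in $\mathcal P_{-u}^+$, while $\mathcal N=\mathbb Ru$ has only two rays. So (9) refutes both the conjecture and the bijection.

For (b), take $P=(\frac12,\frac12,0)$ and $Q=(\frac13,\frac13,\frac13)$. The equalities in (9) hold by symmetry. Since $l_z'(x)=1/x+12x$, we have $l_z'(\frac12)=8>7=l_z'(\frac13)$.

For (c), choose $0<Q_1<P_1<1$ with $l_1'(P_1)>l_1'(Q_1)$. Put $P_2=1-P_1$, $Q_2=P_2/2$ and $Q_3=1-Q_1-Q_2$. Let $l_2(x)=ax+\delta\log x$, where $a$ is determined by the second equality in (9). For small $\delta>0$ we have $a>0$, and the inequality in (9) holds. Finally let $l_3(x)=\log x+b$, where $b$ is determined by the first equality. ∎

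## 5. Proof of Theorem 4

In this section all families are classical, on a set $\mathcal X$ of size $N$. Write $\ell=\dim\mathcal T=k+1$. We allow $\mathcal N=0$.

Suppose that $h=0$, that $\mathcal X$ is a disjoint union of sets $\mathcal X_j$, and that $\mathcal T=\bigoplus_j\mathcal T_j$ with $1_{\mathcal X_j}\in\mathcal T_j\subseteq\mathbb R^{\mathcal X_j}$. Then (1) and the chain rule for entropy give
$$d(P)=\sum_jP(\mathcal X_j)\,d_j\big(P(\cdot\mid\mathcal X_j)\big),\qquad\text{so}\qquad\max d=\max_j\max d_j.\tag{10}$$
In particular, for a partition model, $\max d$ is the logarithm of the size of the largest block.

### Part (a)

An element of $\Sigma$ amounts to two disjointly supported distributions in one fibre. We replace two by $m$. Call $(P_1,\dots,P_m)$ a *Tverberg tuple* if the $P_i$ have pairwise disjoint supports and lie in one fibre.

Tverberg's theorem [15] states that any $(m-1)a+1$ points of $\mathbb R^{a-1}$, repetitions allowed, can be partitioned into $m$ parts whose convex hulls have a common point. Apply it to the values of the sufficient statistics. It shows that
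$$\text{a set }Y\subseteq\mathcal X\text{ with }|Y|\ge(m-1)\dim(\mathcal T|_Y)+1\text{ carries a Tverberg tuple.}\tag{11}$$

The members of a Tverberg tuple have a common projection $Q$, and
$$F(Q)\le F\Big(\frac1m\sum_iP_i\Big)=\frac1m\sum_iF(P_i)-\log m.$$
By (1), this says
$$\frac1m\sum_id(P_i)\ge\log m.\tag{12}$$
For $m=\lceil N/\ell\rceil$ we have $N\ge(m-1)\ell+1$. So a Tverberg tuple exists, and $\max d\ge\log m$. A partition into $\ell$ nearly equal blocks attains this bound.

### Part (b): the case $N\equiv0,-1\pmod\ell$

If $m=1$, then $\mathcal T=\mathbb R^{\mathcal X}$ and there is nothing to prove. Fix $m\ge2$. We prove the following statement by induction on $\ell$:

> If $h=0$, $N\ge m\ell-1$ and $\max d\le\log m$, then $\mathcal E$ is a partition model.

The case $\ell=1$ is trivial. Let $\ell\ge2$, so that $N\ge(m-1)\ell+1$. Choose a Tverberg tuple whose total support $Y$ is as small as possible. Put $a=\dim(\mathcal T|_Y)$ and $Y'=\mathcal X\setminus Y$. By minimality and (11),
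$$|Y|\le(m-1)a+1.\tag{13}$$

By (12), $d(P_i)=\log m$ for every $i$. So all the $P_i$ have the same entropy. Hence
$$u=P_1-\frac1{m-1}\sum_{i\ge2}P_i\in\Sigma$$
has support $Y$ and satisfies $\overline D(u)=\log(m-1)$.

Put $b=\frac12\log(m-1)$. By Theorem 1(a) and homogeneity, a classical family with any reference measure satisfies $\max d\le\log m$ if and only if
$$\sum_xv_x(\log|v_x|-h_x)\le b\|v\|_1\quad\text{for all }v\in\mathcal N.\tag{14}$$
For our family, $u$ attains equality in (14). We expand at $u$, as in the first-order conditions of [1, 6]. For $v\in\mathcal N$ put $v'=v|_{Y'}$. Applying (14) to $u+\varepsilon v$ gives, as $\varepsilon\downarrow0$,
$$0\ge\varepsilon\log\varepsilon\sum_{x\in Y'}v_x+\varepsilon\Big[\lambda(v)+\sum_{x\in Y'}v_x\log|v_x|-b\|v'\|_1\Big]+O(\varepsilon^2).$$
Here $\lambda(v)=\sum_{x\in Y}v_x(1+\log|u_x|-b\operatorname{sgn}u_x)$ is linear in $v$.

Using both $v$ and $-v$, we get $\sum_{x\in Y'}v_x=0$. So $1_{Y'}$ and $1_Y$ lie in $\mathcal T$, and the bracket is at most $0$ for every $v\in\mathcal N$. Using both signs again shows that $\lambda(v)=0$ whenever $v'=0$. Hence there is $h'\in\mathbb R^{Y'}$ with $\lambda(v)=-\sum_{x\in Y'}h'_xv_x$ on $\mathcal N$.

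The orthogonal complement of $\{v':v\in\mathcal N\}$ in $\mathbb R^{Y'}$ is
$$\mathcal T'=\{\theta\in\mathcal T:\theta|_Y=0\},$$
which has dimension $\ell-a$. The bracket inequality is exactly (14) for the family on $Y'$ with data $(h',\mathcal T')$. Applying part (a) to that family gives $|Y'|\le m(\ell-a)$. This bound is trivial if $Y'$ is empty. Together with (13) it gives
$$m\ell-1\le N\le m\ell-a+1.$$

Thus $a\le2$ and $|Y|\le2m-1$. So some $P_i$ is a point mass. The entropies are equal, so all the $P_i$ are point masses. Therefore $|Y|=m$, and every function in $\mathcal T$ is constant on $Y$.

It follows that $\mathcal T=\mathbb R1_Y\oplus\mathcal T'$. By (10), the family on $Y'$ with data $(0,\mathcal T')$ has maximal divergence at most $\log m$. Also $|Y'|\ge m(\ell-1)-1$. By induction it is a partition model, and hence so is $\mathcal E$.

### Part (b): the remaining cases

Now $s=m\ell-N$ satisfies $2\le s\le\ell-1$, and $m\ge2$. Start from a partition with $\ell-s\ge1$ blocks of size $m$ and $s$ blocks of size $m-1$. We replace some of its summands by a space of the same dimension that is not spanned by the indicators of a partition. By (10) and part (a), it suffices that the new summand has maximal divergence at most $\log m$.

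If $m=2$, replace three blocks of sizes $2,1,1$ by the independence model of two bits. Its space $\mathcal T$ has dimension $3$. Its divergence is the mutual information, which is at most $\log2$.

If $m\ge3$, take two blocks $K,K'$ of size $m-1$ and a point $x\in K$. On $K\cup K'$ use
$$\mathcal T_\varepsilon=\operatorname{span}\{1,\ 1_K+\varepsilon1_{\{x\}}\}.$$
For $\varepsilon>0$ the second function takes three values, so this two-dimensional space does not come from a partition. Its divergence $d_\varepsilon(P)$ is an infimum of functions that are jointly continuous in $(\varepsilon,P)$, so it is jointly upper semicontinuous. By compactness of the simplex,
$$\limsup_{\varepsilon\to0}\max d_\varepsilon\le\max d_0=\log(m-1)<\log m.$$
Any sufficiently small $\varepsilon>0$ therefore works. ∎
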